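# Irreducible components of module varieties: normality over truncated path algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huisgen-Zimmermann and Goodearl conjectured that the irreducible components of the module varieties of a truncated path algebra are normal. We disprove this in every Loewy length $\ge 3$, and we determine exactly when it holds in Loewy length $3$ and characteristic zero. The answer is a trichotomy governed by a quiver $\Gamma$ which is read off the Gabriel quiver. All components are normal precisely when $\Gamma$ is Dynkin, and they then have rational singularities. Their normalizations all have rational singularities precisely when $\Gamma$ is not wild. In the wild case, arbitrary projective varieties appear in the fibers of their natural resolutions. In arbitrary Loewy length and characteristic, we identify these fibers as quiver Grassmannians over an auxiliary algebra, and show that all components are unibranch when this algebra is $\tau$-tilting finite.

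## 1. Introduction and conventions

Let $A$ be a finite dimensional algebra over an algebraically closed field $K$. The generic representation theory of $A$ takes place on the irreducible components of the varieties $\operatorname{Rep}(A,\mathbf d)$ of modules with dimension vector $\mathbf d$. For hereditary algebras these varieties are affine spaces. The next class in line consists of the truncated path algebras
$$A=KQ/\langle\text{paths of length }L+1\rangle .$$
Their components are unirational [2], and they were determined in [5]. In [6], Huisgen-Zimmermann and Goodearl conjectured that they are normal. In characteristic zero, this holds for a single loop by Kraft and Procesi [10], and for $L=1$ by Kinser and Lőrincz [9]. For local algebras and large $L$, the module varieties are the null-cones of tuples of $n\times n$ matrices. Vilonen and Xue [14] showed that these have rational singularities for $n=3$, while for $n=6$ even their normalizations need not.

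We settle the first case beyond [9], namely $L=2$, for all quivers. Call an arrow of $Q$ a *middle arrow* if it is the second arrow of some path of length $3$. Let $\Gamma$ be the bipartite quiver with one arrow $(u,1)\to(v,2)$ for each middle arrow $u\to v$. In characteristic zero, Theorem 6.1 says the following.

- If $\Gamma$ is Dynkin, then every component is normal and Cohen–Macaulay, with rational singularities.
- If $\Gamma$ is tame but not Dynkin, then there are components with arbitrarily many branches through a point, but all normalizations have rational singularities.
- If $\Gamma$ is wild, then there are components whose normalizations have non-rational singularities.

The type of $\Gamma$ is not the representation type of $A$: the first case includes many wild algebras with oriented cycles.

The argument runs as follows. For any $L$, each component is resolved by a vector bundle over a product of flag varieties. The fibers of the resolution are quiver Grassmannians over an *interior algebra* $B$ of $A$. We characterize the algebras whose quiver Grassmannians are all connected, and we show how to realize prescribed Grassmannians as fibers. This controls the branches of the components in any characteristic (Theorem 6.2).

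Normality requires a vanishing theorem as well. Its model is the work of Lőrincz and Weyman [11], who used the Tits form to bound the cohomology arising from a single subrepresentation. In their setting the relevant bundle is a sum of irreducible homogeneous bundles. Ours is not, and passing to its composition factors loses the required vanishing even for one loop. We use a resolution of the bundle instead, together with a new estimate for two-step flags.

We do not obtain a criterion for normality when $L\ge3$, nor do we prove normality in positive characteristic. The conjecture in [6] also has a part on self-injective algebras, which we do not address.

**Outline of the article.** Section 2 introduces the resolutions and the interior algebra, and gives a small counterexample. Section 3 treats connectedness of quiver Grassmannians. Section 4 contains the vanishing theorem. In Section 5 we construct components with prescribed fibers, and in Section 6 we assemble the classification.

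**Conventions.** Throughout, $Q$ is a finite quiver, $A$ is as above with $L\ge1$, and $J$ is the radical of $A$. Modules are finite dimensional and are viewed as representations $M=(M(v))_v$ of $Q$. We put $\operatorname{soc}^kM=\{x\in M\mid J^kx=0\}$. The variety of submodules of $M$ with dimension vector $\mathbf e$ is $\operatorname{Gr}_{\mathbf e}(M)$. Varieties and fibers carry their reduced structure. A *component* is an irreducible component of some $\operatorname{Rep}(A,\mathbf d)$. The *branches* of a variety at a point are the points of the normalization above it. The variety is *unibranch* if each point has one branch.

A quiver is *Dynkin* if all connected components of its graph are Dynkin diagrams, *tame* if all are Dynkin or Euclidean, and *wild* otherwise. The first two conditions say that the Tits form is positive definite, resp. positive semidefinite.

## 2. Prerequisites: flags and the interior algebra

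**A. Flags.** A *flag* in a representation $M$ of $Q$ is a chain of vertex-graded subspaces
$$M=M_0\supseteq M_1\supseteq\dots\supseteq M_{L+1}=0$$
such that all arrows map $M_l$ into $M_{l+1}$. These are the filtrations used in [5]. A representation has a flag if and only if it is an $A$-module, and every flag satisfies
$$J^lM\subseteq M_l\subseteq\operatorname{soc}^{L+1-l}M. \tag{2.1}$$
The *type* of the flag is the function $\mathbb S(v,l)=\dim M_l(v)/M_{l+1}(v)$.

Let $Y(\mathbb S)$ be the variety of points of $\operatorname{Rep}(A,\mathbf d)$ together with a flag of type $\mathbb S$. It is a vector bundle over a product $\operatorname{Fl}(\mathbb S)$ of partial flag varieties. The projection
$$\pi_{\mathbb S}:Y(\mathbb S)\to\operatorname{Rep}(A,\mathbf d)$$
is projective, so its image $X(\mathbb S)$ is closed and irreducible.

**B. The interior algebra.** A *position* is a pair $(v,l)$ with $v$ a vertex and $1\le l\le L$. It is

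- *empty* if no path of length $l$ ends in $v$;
- *inner* if a path of length $l$ ends in $v$ and a path of length $L+1-l$ starts in $v$;
- *full* otherwise.

Consider families of vector spaces $\Omega(v,l)$, $l\in\mathbb Z$, which vanish outside the inner positions, together with maps
$$\alpha:\Omega(u,l)\to\Omega(v,l+1)\quad(\alpha:u\to v\text{ in }Q),\qquad \iota:\Omega(v,l+1)\to\Omega(v,l),$$
such that $\alpha\iota=\iota\alpha$. They are the modules over an algebra $B$, the *interior algebra*. The commutation rule shows that a nonzero path in $B$ has fewer than $L$ factors of either kind, so $B$ is finite dimensional.

The $B$-modules with $\iota=0$ are the representations of an acyclic quiver $\Gamma$ on the inner positions. For $L=2$ this is the quiver of the introduction.

For an $A$-module $M$ define
$$M^-_l(v)=\begin{cases}M(v)&(v,l)\text{ full},\\ (J^lM)(v)&\text{otherwise},\end{cases}\qquad
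M^+_l(v)=\begin{cases}0&(v,l)\text{ empty},\\ (\operatorname{soc}^{L+1-l}M)(v)&\text{otherwise}.\end{cases}$$
Put $M^\pm_l=M$ for $l\le0$ and $M^\pm_l=0$ for $l>L$.

Both families are flags. Indeed, if $(v,l+1)$ is full then so is $(v,l)$, and if $(v,l)$ is empty then so is $(v,l+1)$. Moreover, let $u\to v$ be an arrow. If $(u,l)$ is full, then $l<L$ and $(v,l+1)$ is full. If $l<L$ and $(u,l)$ is not empty, then neither is $(v,l+1)$.

We have $M^-\subseteq M^+$, with equality at full and at empty positions. Hence $\Omega(M):=M^+/M^-$ is a $B$-module, with $\iota$ induced by the inclusions.

**C. The resolution of a component.**

**Proposition 2.1.** *Let $X$ be a component, and let $\mathbb S$ be the type of $M^-$ for general $M\in X$. Then $X=X(\mathbb S)$, and $\pi=\pi_{\mathbb S}:Y(\mathbb S)\to X$ is birational. Its fiber over any $M\in X$ is a quiver Grassmannian of $\Omega(M)$.*

*Proof.* The type of $M^-$ equals $\mathbb S$ on a dense open subset $X^\circ$ of $X$. So $X\subseteq X(\mathbb S)$, and equality holds by maximality of $X$.

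A flag of type $\mathbb S$ in $M\in X$ equals $M(v)$ at full positions and vanishes at empty ones. By (2.1), it lies between $M^-$ and $M^+$. A family of intermediate subspaces is a flag exactly when it defines a submodule of $\Omega(M)$. This describes the fibers. Over $X^\circ$, the morphism $M\mapsto(M,M^-)$ is inverse to $\pi$. ∎

We call $\pi$ *the resolution* of $X$. The normalization of $X$ is $\operatorname{Spec}\pi_*\mathcal O_Y$. By Zariski's connectedness theorem, the branches of $X$ at $M$ correspond to the connected components of $\pi^{-1}(M)$. In characteristic zero, the normalization has rational singularities if and only if $R^i\pi_*\mathcal O_Y=0$ for $i>0$.

**Example 2.2.** Let $L=2$, let $Q$ be the quiver $1\to2\rightrightarrows3\to4$, and let $\mathbf d=(1,2,2,1)$. A module is a tuple $(a,b_1,b_2,c)$ with $cb_1a=cb_2a=0$.

Let $\mathbb S$ have value $1$ at $(1,0),(2,0),(2,1),(3,1),(3,2),(4,2)$. A flag of this type is a pair of lines $\ell\supseteq\operatorname{Im}a$ and $\ell'\subseteq\operatorname{Ker}c$ with $b_i\ell\subseteq\ell'$. Each module with $a\ne0$ and $c\neq0$ has exactly one such flag, so $X(\mathbb S)$ is a component with resolution $\pi_{\mathbb S}$. The module with $a=c=0$, $b_1=1$ and $b_2=\operatorname{diag}(0,1)$ has exactly two. So $X(\mathbb S)$ is not normal.

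For larger $L$, attach a path of length $L-2$ at the vertex $4$, with dimension $1$ at the new vertices. Where the new arrows act by nonzero scalars, the module variety is the product of the previous one with a torus. Thus the conjecture fails for every $L\ge2$.

## 3. Connectedness of quiver Grassmannians

In this section $B$ may be any basic finite dimensional $K$-algebra. For Dynkin quivers in characteristic zero, connectedness of quiver Grassmannians was proved in [11]. See [16] for related point counts.

**Theorem 3.1. Connectedness.**

**(I)** *The following conditions are equivalent:*

1. *All nonempty quiver Grassmannians of $B$-modules are connected.*
2. *$\operatorname{Hom}_B(U,U')\neq0$ whenever $U$ and $U'$ are nonzero modules with the same dimension vector.*

**(II)** *These conditions hold if $B$ is $\tau$-tilting finite, in particular if $B$ has finite representation type.*

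*Proof.* **(I)** Suppose that $U,U'$ violate (2), and let $\mathbf e$ be their dimension vector. The tangent space at $U$ to the scheme of submodules of $U\oplus U'$ is $\operatorname{Hom}(U,U')=0$. So $U$ is an isolated point of $\operatorname{Gr}_{\mathbf e}(U\oplus U')$, and $U'$ is another point.

Now assume (2), and suppose that $\operatorname{Gr}_{\mathbf e}(\Omega)$ is disconnected. Choose $N,N'$ in different connected components with $\dim(N\cap N')$ maximal. Then
$$(N+N')/(N\cap N')=U\oplus U',\qquad U=N/(N\cap N'),\quad U'=N'/(N\cap N').$$
The modules $U,U'$ are nonzero and have the same dimension vector. Pick $0\ne f:U\to U'$. The graphs of the maps $tf$, $t\in K$, form a curve which passes through $U$ and has limit $\operatorname{Ker}f\oplus\operatorname{Im}f$ at $t=\infty$. The preimage $N''\subseteq\Omega$ of this limit lies in the connected component of $N$. But $N''\cap N'$ strictly contains $N\cap N'$, a contradiction.

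**(II)** Suppose that $U\ne0$ and $\operatorname{Hom}(U,U')=0$. Over a $\tau$-tilting finite algebra, every torsion class is functorially finite [4]. So by [1], there is a support $\tau$-tilting pair $(T,P)$ such that
$$\{Z\mid\operatorname{Hom}(Z,U')=0\}=\operatorname{Fac}T=\{Z\mid\operatorname{Hom}(Z,\tau T)=0=\operatorname{Hom}(P,Z)\}.$$
The integer
$$\theta(Z)=\dim\operatorname{Hom}(T,Z)-\dim\operatorname{Hom}(Z,\tau T)-\dim\operatorname{Hom}(P,Z)$$
depends only on the dimension vector of $Z$, by the Auslander–Reiten formula for a minimal projective presentation of $T$. Since $\theta(U)>0\ge\theta(U')$, the dimension vectors of $U$ and $U'$ differ. ∎

## 4. A vanishing theorem in Loewy length 3

We begin with two estimates on inversions. Given distinct integers $x_p$ and index sets $P,P'$, put
$$\operatorname{inv}(P,P')=\#\{(p,p')\in P\times P'\mid x_p<x_{p'}\},\qquad x(P)=\sum_{p\in P}x_p .$$

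**Lemma 4.1.** *Let $P,P'$ be disjoint. There are subsets $I\subseteq P$ and $I'\subseteq P'$ of equal size such that every value on $(P\setminus I)\cup I'$ exceeds every value on $I\cup(P'\setminus I')$. They satisfy*
$$\operatorname{inv}(P,P')\le x(I')-x(I).$$

*Proof.* Let $(P\setminus I)\cup I'$ consist of the indices of the $|P|$ largest values. Put $s=|I|=|I'|$, and choose $t\in\frac12+\mathbb Z$ separating these values from the others.

For $p'\in I'$, there are $x_{p'}-t-\frac12$ integers between $t$ and $x_{p'}$. They include all smaller values on $P\setminus I$ and on $I'$. Summing over $p'$ gives
$$\operatorname{inv}(P\setminus I,I')\le x(I')-st-s^2/2 .$$
Symmetrically, $\operatorname{inv}(I,P'\setminus I')\le st-x(I)-s^2/2$. Finally, $\operatorname{inv}(I,I')=s^2$ and $\operatorname{inv}(P\setminus I,P'\setminus I')=0$. ∎

**Lemma 4.2.** *Divide $\{1,\dots,n\}$ into consecutive, possibly empty, blocks $P_0,P_1,P_2$. Let $\chi\in\mathbb Z^n$ be $\le0$ on $P_0$ and $\ge0$ on $P_2$, and assume that the numbers $x_p=\chi_p-p$ are distinct. Put*
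$$N=\operatorname{inv}(P_0,P_1)+\operatorname{inv}(P_0\cup P_1,P_2).$$
*Then there are subsets $C,D\subseteq P_1$, of sizes $a$ and $b$, and an integer $c\ge0$, such that*
$$N\le \chi(P_2)-\chi(P_0)+\chi(D)-\chi(C)-a^2-b^2-c^2 ,$$
*and such that $N=0$ if $a=b=c=0$.*

*Proof.* Apply Lemma 4.1 to $P_0\cup P_1$ and $P_2$. This gives sets $I=C_0\cup C$ and $I'=C_2$, where $C_0\subseteq P_0$, $C\subseteq P_1$ and $C_2\subseteq P_2$. Put $c=|C_0|$, $a=|C|$ and $m=|P_0|+|P_1|$. Then $|C_2|=a+c$, and
$$\sum_{p\in C_2}(p-m)+\sum_{p\in C}(m-p)+\sum_{p\in C_0}(m-p)\ \ge\ \binom{a+c+1}2+\binom a2+\binom c2+c|P_1| .$$
The right side is at least $a^2+c^2+c|P_1|$. Hence
$$\operatorname{inv}(P_0\cup P_1,P_2)\le\chi(C_2)-\chi(C_0)-\chi(C)-a^2-c^2-c|P_1|. \tag{4.1}$$

Next, $\operatorname{inv}(C_0,P_1)\le c|P_1|$. Also $\operatorname{inv}(P_0\setminus C_0,C)=0$, by the separation property in Lemma 4.1. Apply that lemma to $P_0\setminus C_0$ and $P_1\setminus C$, obtaining subsets $D_0$ and $D$ of size $b$. Since $D_0$ precedes $D$, the index sums of these sets differ by at least $b^2$. So
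$$\operatorname{inv}(P_0,P_1)\le c|P_1|+\chi(D)-\chi(D_0)-b^2. \tag{4.2}$$

Adding (4.1) and (4.2) gives the asserted inequality, because $\chi(C_2)\le\chi(P_2)$ and $-\chi(C_0\cup D_0)\le-\chi(P_0)$. If $a=b=c=0$, the right sides of (4.1) and (4.2) vanish. ∎

For the rest of this section, let $L=2$ and $\operatorname{char}K=0$. Let $X=X(\mathbb S)$ be a component, with $\mathbb S$ as in Proposition 2.1. On $\operatorname{Fl}=\operatorname{Fl}(\mathbb S)$ we have tautological flags $E_v\supseteq E_{v,1}\supseteq E_{v,2}$ in trivial bundles $E_v$. Write
$$\mathcal Q_v=E_v/E_{v,1},\qquad\mathcal H_v=E_{v,1}/E_{v,2},\qquad\mathcal R_v=E_{v,2}.$$

*If $u\to v$ is an arrow with $\mathcal H_u\ne0\ne\mathcal H_v$, then it is a middle arrow.* Indeed, $(u,1)$ is not empty, so $u$ is not a source. A path of length $2$ therefore ends in $v$. As $(v,2)$ is not full, $v$ is not a sink.

Consider the form
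$$q(\mathbf b,\mathbf a)=\sum_v(a_v^2+b_v^2)-\sum_{u\to v\text{ middle}}b_ua_v .$$
It is the Tits form of $\Gamma$ plus the squares of the remaining variables.

Let $\xi$ be the annihilator of the subbundle $Y(\mathbb S)$ of the trivial bundle $\operatorname{Rep}(KQ,\mathbf d)\times\operatorname{Fl}$. Explicitly,
$$\xi=\bigoplus_{u\to v}\Bigl(E_u\otimes\mathcal Q_v^*+E_{u,1}\otimes(E_v/\mathcal R_v)^*+\mathcal R_u\otimes E_v^*\Bigr)\subseteq\bigoplus_{u\to v}E_u\otimes E_v^* .$$

**Proposition 4.3.** *If $H^i(\operatorname{Fl},\bigwedge^j\xi)\ne0$ and $i>0$, then*
$$j-i\ \ge\ q(\mathbf b,\mathbf a)+\sum_vc_v^2$$
*for some nonnegative integer vectors $\mathbf a,\mathbf b,\mathbf c$ which are not all zero.*

*Proof.* Put
$$\eta=\bigoplus_{u\to v}\mathcal R_u\otimes\mathcal Q_v^*,\qquad
\zeta=\bigoplus_{u\to v}\bigl(E_u\otimes\mathcal Q_v^*\oplus\mathcal R_u\otimes E_v^*\bigr),\qquad
\vartheta=\bigoplus_{u\to v}\mathcal H_u\otimes\mathcal H_v^* .$$
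Let $\xi_0\subseteq\xi$ be the sum of the first and third terms in the formula for $\xi$. There are exact sequences
$$0\to\eta\to\zeta\to\xi_0\to0,\qquad0\to\xi_0\to\xi\to\vartheta\to0 .$$
The second filters $\bigwedge^j\xi$ by the bundles $\bigwedge^{j_1}\xi_0\otimes\bigwedge^{j_2}\vartheta$ with $j_1+j_2=j$. The first gives a left resolution of $\bigwedge^{j_1}\xi_0$ whose $k$-th term is $\operatorname{Sym}^k\eta\otimes\bigwedge^{j_1-k}\zeta$. Hence, for some $k,j_1,j_2$,
$$H^{i+k}\Bigl(\operatorname{Fl},\ \operatorname{Sym}^k\eta\otimes\textstyle\bigwedge^{j_1-k}\zeta\otimes\bigwedge^{j_2}\vartheta\Bigr)\ne0. \tag{4.3}$$

We treat the $E_v$ as trivial bundles and do not filter them. The bundle in (4.3) is then a direct sum of irreducible homogeneous bundles. With $\Sigma$ denoting Schur functors, Cauchy's formula decomposes $\bigwedge^{j_2}\vartheta$ into the bundles
$$\bigotimes_{\alpha:u\to v}\Sigma_{\nu_\alpha}\mathcal H_u\otimes\Sigma_{\nu_\alpha'}\mathcal H_v^*,\qquad\sum_\alpha|\nu_\alpha|=j_2 .$$
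Here $\nu_\alpha'$ is the conjugate of $\nu_\alpha$, and $\nu_\alpha$ is empty unless $\alpha$ is a middle arrow.

Choose partitions $\nu_\alpha$ and an irreducible summand which contribute to (4.3). At each vertex $v$, this summand has a highest weight $\chi_v$, with blocks $P_0,P_1,P_2$ belonging to $\mathcal Q_v,\mathcal H_v,\mathcal R_v$. The weight is $\le0$ on $P_0$ and $\ge0$ on $P_2$. Counting tensor factors, we find
$$\sum_v\bigl(\chi_v(P_2)-\chi_v(P_0)\bigr)=2k+(j_1-k)=j_1+k. \tag{4.4}$$

By Bott's theorem [15, §4.1], the numbers $\chi_{v,p}-p$ are distinct for each $v$. The same theorem and the Künneth formula give $i+k=\sum_vN_v$, with $N_v$ as in Lemma 4.2. Take $C_v,D_v,a_v,b_v,c_v$ from that lemma. As $i>0$, the integers $a_v,b_v,c_v$ are not all zero.

Let $\nu[s]$ be the number of boxes in the first $s$ rows of $\nu$. The weights of $\Sigma_\nu\mathcal H_v$ are nonnegative, and any $s$ of their entries have sum at most $\nu[s]$. The $P_1$-block of $\chi_v$ is a sum of weights of the tensor factors at $v$. Therefore
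$$\chi_v(D_v)-\chi_v(C_v)\le\sum_{\alpha\text{ starting in }v}\nu_\alpha[b_v]+\sum_{\alpha\text{ ending in }v}\nu'_\alpha[a_v].$$
The first $b$ rows and the first $a$ columns of a diagram share at most $ab$ boxes, so $\nu[b]+\nu'[a]\le|\nu|+ab$. Summing over $v$ yields
$$\sum_v\bigl(\chi_v(D_v)-\chi_v(C_v)\bigr)\le j_2+\sum_{u\to v\text{ middle}}b_ua_v. \tag{4.5}$$
Lemma 4.2, (4.4) and (4.5) now give
$$i+k\le j+k-q(\mathbf b,\mathbf a)-\sum_vc_v^2 . \qquad ∎$$

**Theorem 4.4. Rational singularities.** *Let $L=2$ and $\operatorname{char}K=0$, and let $X$ be a component.*

**(I)** *If $\Gamma$ is tame, then the normalization of $X$ has rational singularities.*

**(II)** *If $\Gamma$ is Dynkin, then $X$ is normal and has rational singularities.*

*Proof.* Let $R$ be the coordinate ring of the affine space $\operatorname{Rep}(KQ,\mathbf d)$. The Koszul resolution of $\mathcal O_Y$ yields a complex $F_\bullet$ of graded free $R$-modules with
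$$F_t=\bigoplus_iH^i\bigl(\operatorname{Fl},\textstyle\bigwedge^{i+t}\xi\bigr)\otimes R(-i-t),\qquad H_{-i}(F_\bullet)=H^i(Y,\mathcal O_Y);$$
see [15, Theorem 5.1.2].

If $\Gamma$ is tame, then $q\ge0$, and Proposition 4.3 gives $F_t=0$ for $t<0$. Thus $R^i\pi_*\mathcal O_Y=0$ for $i>0$, which proves (I).

If $\Gamma$ is Dynkin, then $q$ is positive definite, and we also get $F_0=R$. So $R\to H^0(Y,\mathcal O_Y)$ is surjective. This means that $X$ coincides with its normalization. ∎

## 5. Components with prescribed fibers

We return to arbitrary $L$ and arbitrary characteristic. A variety $X(\mathbb S)$ need not be a component, so we first need a supply of types for which it is.

Let $\Lambda$ be the following quiver. Its vertices are the pairs $(v,l)$, $0\le l\le L$, such that some path of length $L$ in $Q$ reaches $v$ after $l$ steps. We call $l$ the *level*. Each arrow $u\to v$ of $Q$ gives an arrow $(u,l)\to(v,l+1)$ whenever both pairs are vertices of $\Lambda$. If $(v,l)$ is an inner position, then $(v,l-1)$ and $(v,l)$ belong to $\Lambda$.

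An arrow $x\to y$ of $\Lambda$ is *isolated* if no other arrow starts in $x$ and no other arrow ends in $y$. A type $\mathbb S$ supported on $\Lambda$ is *balanced* if
$$\mathbb S(y)\le\sum_{x\to y}\mathbb S(x)\quad(\text{level }y>0),\qquad \mathbb S(x)\le\sum_{x\to y}\mathbb S(y)\quad(\text{level }x<L). \tag{5.1}$$
The sums run over arrows. An isolated arrow $x\to y$ accounts for two of these inequalities, which together say $\mathbb S(x)=\mathbb S(y)$.

**Lemma 5.1.**

**(I)** *If $\mathbb S$ is balanced, then $X(\mathbb S)$ is a component with resolution $\pi_{\mathbb S}$. A general point of $Y(\mathbb S)$ satisfies $J^lM=M_l=\operatorname{soc}^{L+1-l}M$ for all $l$.*

**(II)** *There is a balanced type $\mathbb S^*$ for which all inequalities (5.1) are strict, except those belonging to isolated arrows.*

*Proof.* **(I)** The maps induced by the arrows between consecutive layers $M_l/M_{l+1}$ can be chosen freely. By (5.1), a general choice has two properties: the arrows into each $y$ of positive level are jointly surjective, and the arrows out of each $x$ of level $<L$ are jointly injective. The first property gives $M_l=J^lM$, and the second gives $M_l=\operatorname{soc}^{L+1-l}M$.

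Fix such an $M$. The conditions
$$\dim(J^lM')(v)\ge\dim M_l(v)\ge\dim(\operatorname{soc}^{L+1-l}M')(v)$$
define an open neighborhood of $M$ in $\operatorname{Rep}(A,\mathbf d)$. Since $J^lM'\subseteq\operatorname{soc}^{L+1-l}M'$, every $M'$ in it has a unique flag, and that flag has type $\mathbb S$. This proves (I).

**(II)** Sums of balanced types are balanced, so we may treat one inequality at a time. By duality, it suffices to consider a vertex $y$ of positive level which is not the end of an isolated arrow. Note that the indicator function of a path of length $L$ in $\Lambda$ is balanced.

Suppose that only one arrow $x\to y$ ends in $y$. Then $x$ starts a second arrow, with a different end point. A path of length $L$ through this arrow makes the inequality at $y$ strict.

Otherwise, choose two paths from level $0$ to $y$ with distinct last arrows, and one path from $y$ to level $L$. On the levels before $y$, take the sum of the indicator functions of the first two paths. From $y$ on, take the indicator function of the third. This type is balanced, with strict inequality at $y$. ∎

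**Proposition 5.2.** *Suppose that $\Lambda$ has no isolated arrow. Then every nonempty quiver Grassmannian $\operatorname{Gr}_{\mathbf e}(\Omega)$ over $B$ is a fiber of the resolution of some component.*

*Proof.* We first write $\Omega$ as a quotient of two flags. For each $v$, the graded $K[\iota]$-module $\Omega(v,\cdot)$ is a direct sum of cyclic modules supported on intervals $[a,b]\subseteq[1,L]$. Let $G(v)$ be its graded free cover, with a generator in degree $b$ for each summand. The kernel $F(v)$ has corresponding generators in the degrees $a-1$.

By freeness, the maps $\alpha$ of $\Omega$ lift to $K[\iota]$-linear maps $G(u)\to G(v)$ of degree one, and these preserve $F$. Use $\iota$ to identify all $G_l$ with subspaces of $E:=G_0=F_0$. Then $E$ is an $A$-module with flags $F\subseteq G$ such that $G/F\cong\Omega$.

The types of $F$ and $G$ are supported on $\Lambda$, since $(v,a)$ and $(v,b)$ are inner. The same holds for every intermediate flag, because the levels at which $v$ occurs in $\Lambda$ form an interval. The points of $\operatorname{Gr}_{\mathbf e}(\Omega)$ are the intermediate flags of one type $\mathbb S^0$.

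Take $n>\dim E$. Let $P=\bigoplus_lP^l$ with $\dim P^l(v)=n\mathbb S^*(v,l)$, and put $P_l=\bigoplus_{k\ge l}P^k$. On $M=E\oplus P$, let each arrow act as $\alpha+\beta$. Here $\alpha$ is the given action on $E$, extended by zero, and $\beta$ is general subject to
$$\beta(G_l\oplus P_l)\subseteq F_{l+1}\oplus P_{l+1}\quad\text{for all }l.$$
Then $F\oplus P$ and $G\oplus P$ are flags, and their quotient is still $\Omega$.

The restriction of $\beta$ to $P^l$ is an arbitrary map into $F_{l+1}\oplus P_{l+1}$. Since the inequalities for $\mathbb S^*$ are strict and $n>\dim E$, the arrows map $P^l$ jointly onto the next layer of $F\oplus P$. Hence $J^lM=F_l\oplus P_l$.

Dually, the component of $\beta$ with values in $P^{l+1}$ is an arbitrary map vanishing on $G_{l+1}\oplus P_{l+1}$. So the arrows are jointly injective on the $l$-th layer of $G\oplus P$ for $l<L$. Hence $\operatorname{soc}^{L+1-l}M=G_l\oplus P_l$.

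The type $\mathbb S=\mathbb S^0+n\mathbb S^*$ is balanced, so $X(\mathbb S)$ is a component. By (2.1), the fiber of $\pi_{\mathbb S}$ over $M$ is $\operatorname{Gr}_{\mathbf e}(\Omega)$. ∎

For $L=2$, we can dispense with the hypothesis on $\Lambda$.

**Proposition 5.3.** *Let $L=2$, and let $\Gamma'$ be a connected component of $\Gamma$ which is not Dynkin. Let $R$ be a representation of $\Gamma'$ without simple direct summands, and suppose $\operatorname{Gr}_{\mathbf e}(R)\ne\varnothing$. Then the resolution of some component has a fiber isomorphic to the product of $\operatorname{Gr}_{\mathbf e}(R)$ with finitely many ordinary Grassmannians.*

*Proof.* Write $R_l(v)=R(v,l)$, and regard $E=R_1\oplus R_2$ as an $A$-module with $J^2E=0$. Since $R$ has no simple summands, $JE=\operatorname{soc}E=R_2$. The flags in $E$ are therefore the chains $E\supseteq N_1\oplus R_2\supseteq N_2$, where $(N_1,N_2)$ is a subrepresentation of $R$. Let $\mathbb S^0$ be the type corresponding to $\mathbf e$. It is supported on $\Lambda$.

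Let $(u,0)\to(v,1)$ be an isolated arrow of $\Lambda$. Then $u\to v$ is the only arrow of $Q$ ending in $v$, and it is the only arrow from $u$ to a non-sink. If $(u,1)$ is inner, its connected component in $\Gamma$ is thus a single arrow. So $(u,1)\notin\Gamma'$, whence $R_1(u)=0$ and $\mathbb S^0(u,0)=0$. Dually, an isolated arrow $(v,1)\to(w,2)$ has $R_2(w)=0$ and $\mathbb S^0(w,2)=0$.

Let $T_0$ be the semisimple module with $\dim T_0(u)=\mathbb S^0(v,1)$ for each isolated arrow $(u,0)\to(v,1)$, and zero elsewhere. Define $T_2$ in the same way, using the isolated arrows $(v,1)\to(w,2)$. Put $T=T_0\oplus T_2$. Let $\mathbb S^1$ be the type which places $T_0$ in layer $0$ and $T_2$ in layer $2$.

Now $\mathbb S^0+\mathbb S^1$ takes equal values at the two ends of each isolated arrow. So $\mathbb S=\mathbb S^0+\mathbb S^1+n\mathbb S^*$ is balanced for large $n$, and $X(\mathbb S)$ is a component.

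Let $P$ be a general module in $X(n\mathbb S^*)$, and put $M=E\oplus T\oplus P$. By (2.1) and Lemma 5.1, the flags of type $\mathbb S$ in $M$ correspond to the flags $(F_l)$ of type $\mathbb S^0+\mathbb S^1$ in $E\oplus T$. These satisfy $R_2\subseteq F_1$ and $F_2\subseteq F_1\cap(R_2\oplus T)$. Comparing dimensions at a vertex $v$, we find:

- If $T(v)=0$, then $F_1=N_1\oplus R_2$ and $F_2=N_2$ at $v$, for subspaces $N_l\subseteq R_l$.
- If only $T_0(v)$ is nonzero, then $R_1(v)=0$. So $F_1=R_2$ and $F_2=N_2\subseteq R_2$ at $v$.
- If only $T_2(v)$ is nonzero, then $R_2(v)=0$. So $F_2=T_2$ and $F_1=N_1\oplus T_2$ at $v$.
- If both are nonzero, then $E(v)=0$, and $F_1(v)=F_2(v)$ is any subspace of $T(v)$ of dimension $\dim T_2(v)$.

The remaining condition $JF_1\subseteq F_2$ says that $(N_1,N_2)\in\operatorname{Gr}_{\mathbf e}(R)$. ∎

It remains to choose $R$. Part (II) of the next lemma is a version of Ringel's construction [12]. We include it because we need to exclude simple summands.

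**Lemma 5.4.** *Let $\Delta$ be a connected acyclic quiver which is not Dynkin. Each of the following can be achieved by a representation $R$ of $\Delta$ without simple direct summands.*

**(I)** *Some $\operatorname{Gr}_{\mathbf e}(R)$ consists of $m$ points, for any given $m\ge1$.*

**(II)** *If $\Delta$ is wild, some $\operatorname{Gr}_{\mathbf e}(R)$ has a connected component isomorphic to any given connected projective variety $Z$.*

*Proof.* We use the following results of Kac [7], Schofield [13] and King [8]. There are a dimension vector $\delta$ with $q_\Delta(\delta)\le0$ and a weight $\theta$ with $\theta(\delta)=0$ for which infinitely many nonisomorphic $\theta$-stable representations $X_1,X_2,\dots$ of dimension vector $\delta$ exist. In the Euclidean case, $\delta$ is the minimal imaginary root. In the wild case, $\delta$ can be any vector of the fundamental region with $q_\Delta(\delta)<0$, so $-q_\Delta(\delta)$ can be made arbitrarily large.

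We have $\operatorname{Hom}(X_1,X_2)=0$ and $\dim\operatorname{Ext}^1(X_1,X_2)=-q_\Delta(\delta)$. The $\theta$-semistable representations form an abelian category in which the $X_i$ are simple. Let $R$ be an iterated extension of the $X_i$. Its direct summands are again such extensions, so none of them is a simple representation. Moreover, its subrepresentations with dimension vector in $\mathbb N\delta$ are subobjects in this category.

For (I), take $R=X_1\oplus\dots\oplus X_m$ and $\mathbf e=\delta$.

For (II), embed $Z$ in some $\mathbb P(V)$ as an intersection of quadrics. Let $W\subseteq V\otimes V$ be spanned by the tensors $z\otimes z$ with $[z]\in Z$. Let $\varphi_i:W\to V$ be the contractions with a basis of $V^*$ in the first factor. Choose $\delta$ so that there are $\dim V$ linearly independent classes $\varepsilon_i\in\operatorname{Ext}^1(X_1,X_2)$, and let
$$0\to V\otimes X_2\to R\to W\otimes X_1\to0$$
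be the extension with class $\sum_i\varphi_i\otimes\varepsilon_i$.

The points of $\operatorname{Gr}_{2\delta}(R)$ correspond to pairs of subspaces $W'\subseteq W$ and $V'\subseteq V$ with $\dim W'+\dim V'=2$ and $\varphi_i(W')\subseteq V'$ for all $i$. Here $V'\ne0$, as the $\varphi_i$ are jointly injective. The pairs with $W'=0$ form a closed subset. For the other pairs, $V'=Kz$, and symmetry forces $W'=K(z\otimes z)$. Since $Z$ is cut out by quadrics, $z\otimes z\in W$ if and only if $[z]\in Z$. These pairs form the image of the closed embedding
$$Z\to\operatorname{Gr}_{2\delta}(R),\qquad[z]\mapsto(z\otimes z)\otimes X_1\ \oplus\ z\otimes X_2 .$$
This image is therefore a connected component. ∎

## 6. The classification

**Theorem 6.1. Loewy length 3.** *Let $A=KQ/\langle\text{paths of length }3\rangle$, and let $\Gamma$ be the bipartite quiver of the middle arrows of $Q$.*

**(I)** *If $\operatorname{char}K=0$, the following conditions are equivalent:*

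1. *$\Gamma$ is Dynkin.*
2. *All components have rational singularities; in particular, they are normal and Cohen–Macaulay.*
3. *All components are normal.*
4. *All components are unibranch.*

*Conditions (1) and (4) are equivalent in every characteristic. If they fail, there are components with arbitrarily many branches at a point.*

**(II)** *If $\operatorname{char}K=0$, then the normalizations of all components have rational singularities if and only if $\Gamma$ is tame.*

**(III)** *If $\Gamma$ is wild and $Z$ is any connected projective variety, then the resolution of some component has a fiber with a connected component $Z\times G$, where $G$ is a product of ordinary Grassmannians.*

*Proof.* **(I)** Theorem 4.4 gives (1) $\Rightarrow$ (2), and (2) $\Rightarrow$ (3) $\Rightarrow$ (4) are clear. If $\Gamma$ is not Dynkin, Lemma 5.4(I) and Proposition 5.3 give a component with $m$ branches at a point, for any $m$ and in any characteristic.

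It remains to prove (1) $\Rightarrow$ (4) in arbitrary characteristic. For $L=2$, the relations of $B$ read $\iota\alpha=0=\alpha\iota$. Given a $B$-module $\Omega$, choose vertex-graded decompositions
$$\Omega(\cdot,2)=\operatorname{Ker}\iota\oplus C,\qquad\Omega(\cdot,1)=D\oplus\iota C .$$
Then $\Omega$ is the direct sum of the representation $(D,\operatorname{Ker}\iota)$ of $\Gamma$ and of two-dimensional modules on which $\iota$ is an isomorphism from the second space to the first. So $B$ has finite representation type by Gabriel's theorem. Now apply Proposition 2.1 and Theorem 3.1.

**(III)** Combine Lemma 5.4(II) with Proposition 5.3.

**(II)** Theorem 4.4 covers the tame case. Let $\Gamma$ be wild, and first take $K=\mathbb C$. Apply (III) to an elliptic curve $Z$, obtaining a balanced type $\mathbb S$ and a point $M$. In the analytic topology, proper base change identifies $(R^1\pi_*\mathbb C)_M$ with $H^1(\pi^{-1}(M),\mathbb C)$. By Hodge theory, the composite
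$$(R^1\pi_*\mathbb C)_M\to H^1(Z\times G,\mathbb C)\to H^1(Z\times G,\mathcal O)\ne0$$
is surjective. It factors through $(R^1\pi_*\mathcal O_Y)_M$. Hence $R^1\pi_*\mathcal O_Y\ne0$, and by GAGA this also holds algebraically.

The morphism $\pi_{\mathbb S}$ is defined over $\mathbb Q$, and higher direct images commute with field extension. So the same type $\mathbb S$ works over every $K$ of characteristic zero. ∎

**Theorem 6.2. Arbitrary Loewy length.** *Let $A$ be any truncated path algebra, with interior algebra $B$.*

**(I)** *If $B$ is $\tau$-tilting finite, then all components are unibranch.*

**(II)** *Suppose that $\Lambda$ has no isolated arrow. Then the fibers of the resolutions of the components are precisely the nonempty quiver Grassmannians over $B$. All components are unibranch if and only if $\operatorname{Hom}_B(U,U')\neq0$ for all nonzero $B$-modules $U,U'$ with the same dimension vector.*

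**(III)** *Under the hypothesis of (II), some component fails to be unibranch if $\Gamma$ is not Dynkin. If $\Gamma$ is wild and $\operatorname{char}K=0$, then some normalization has non-rational singularities.*

*Proof.* Parts (I) and (II) follow from Propositions 2.1 and 5.2 and Theorem 3.1. For (III), view the representations in Lemma 5.4 as $B$-modules with $\iota=0$. Then apply Proposition 5.2 and the argument for Theorem 6.1(II). ∎

The components of the projective varieties $\operatorname{GRASS}(A,\mathbf d)$ have the same singularities as those of $\operatorname{Rep}(A,\mathbf d)$, up to smooth equivalence; see [3] and [6, Theorem 2.1]. Our criteria for being unibranch, being normal, and having rational singularities therefore hold in the projective setting as well.

**Example 6.3.** Let $Q$ consist of one loop at a vertex $v$, any number of arrows from sources to $v$, and any number of arrows from $v$ to sinks. The loop is the only middle arrow. So for $L=2$ in characteristic zero, all components have rational singularities, although $A$ is wild in general.

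**Example 6.4.** Let $A=K\langle x_1,\dots,x_r\rangle/(x_1,\dots,x_r)^{L+1}$ with $r,L\ge2$. Then $\Lambda$ has no isolated arrow, and $\Gamma$ is a chain of $L$ vertices with $r$ arrows between neighbors. This quiver is Euclidean for $(r,L)=(2,2)$ and wild otherwise. Together with [9] and [10], our theorems give the complete picture for local algebras in characteristic zero:

> *All components are normal if and only if $r\le1$ or $L=1$. In the remaining cases some component is not unibranch, and all normalizations have rational singularities only for $K\langle x,y\rangle/(x,y)^3$, where they do.*

It remains open whether $\tau$-tilting finiteness of $B$ forces normality of all components. In characteristic zero and for $L=2$, it does, by Theorems 6.1 and 6.2.
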